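# Closed-form equation of state of imbalanced two-dimensional repulsive Fermi gases, and the bias of plane-wave nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy of the two-dimensional repulsive Fermi gas is obtained in closed form through third order in the coupling $g$, at arbitrary population imbalance. A rational change of variables reduces the ladder diagrams of every order to elementary boundary integrals. The Landau-Pomeranchuk functional, so far tested numerically at large imbalance, turns out to be exact through second order at every polarization. We find its third-order remainder, and we determine the polaron energy, effective mass and coupling parameter, and the magnetic susceptibility, through third order. We also prove that fixed-node diffusion Monte Carlo with plane-wave nodes overestimates the $g^2$ coefficient of the energy. The excess is at least proportional to the number of minority particles, uniformly in the system size.

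## I. Introduction

Repulsive Fermi gases with unequal spin populations give access to Fermi polarons and to the Stoner instability [1]. Pilati, Orso and Bertaina [2] studied the two-dimensional (2D) gas by fixed-node diffusion Monte Carlo (DMC). They found that a Landau-Pomeranchuk functional describes the energy at large imbalance, fitted its parameters, and extracted the susceptibility. They left open whether the functional contains a logarithm of the concentration and how much the nodal constraint matters. They also called for high-order perturbative benchmarks.

For equal populations, the second-order energy is classical [3,4]. Kaiser summed the ladder and ring diagrams [5], and Beane *et al.* assembled the third order [6], with a ladder coefficient given numerically. For unequal populations, the first order is a theorem [7], and second-order effects were studied in Ref. [8]. Hainzl, Saxler and Seiringer recently proved a second-order upper bound [9]. Its coefficient is a six-dimensional integral, for which they knew of no explicit expression. The third-order calculations at finite polarization that we know of are numerical and concern three dimensions [10].

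As for the nodes, backflow is known numerically to lower DMC energies [11], and interactions can change the topology of spin-factorized nodal surfaces [12]. We know of no previous lower bound on the fixed-node error of this gas.

In this Article we evaluate both ladder series at every order and every polarization. This yields the complete third-order equation of state, and with it the expansion of each Fermi-liquid parameter fitted in Ref. [2]. We then prove that the fixed-node error appears already at second order.

Section II defines the model and Section III evaluates the diagrams. Section IV contains the physical results, and Section V discusses their scope. The fixed-node bound is proved in the Appendix.

## II. Model and method

In units $\hbar^2/2m=1$, the Hamiltonian is

$$H=H_0+V=-\sum_{\sigma,i_\sigma}\nabla^2_{i_\sigma}+\sum_{i_\uparrow,i_\downarrow}v(r_{i_\uparrow i_\downarrow}).\tag{1}$$

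As in Ref. [2], $v$ is a hard disk of diameter $a$, or a soft disk with scattering length $a$ and range $2a$. Labels $1$ and $2$ denote the majority ($\uparrow$) and the minority ($\downarrow$). Their free Fermi energies are $\mu_i=k_i^2=4\pi n_i$. The concentration is $x=n_2/n_1\le1$ and the polarization is $P=(1-x)/(1+x)$. With $E_a=8e^{-2\gamma}/a^2$, where $\gamma$ is Euler's constant, the couplings of Ref. [2] are

$$g=\frac1{\ln[E_a/(\mu_1+\mu_2)]},\qquad g_\uparrow=\frac1{\ln(E_a/\mu_1)}.$$

We use renormalized zero-temperature perturbation theory, as in Refs. [4–6]. Range corrections are powers of $k_1a$ and lie beyond all orders in $g$. The potential is therefore replaced by a contact coupling $U$ with cutoff $\Lambda\to\infty$, where $8\pi/U=\ln(E_a/2\Lambda^2)$.

At fixed particle numbers, Hartree insertions shift each dispersion by a constant and drop out. Every remaining diagram with $n\ge2$ vertices is specified by two permutations of the vertices without fixed points, one for each spin. For $n=2$ there is one diagram. For $n=3$ both permutations are cycles. Parallel cycles give the pair ladder, which includes hole-hole propagation. Antiparallel cycles give the spin-flip particle-hole ladder. These two series thus exhaust the energy through third order.

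The fixed-node energy $E_{\rm FN}$ is defined in a periodic square of side $L$ with closed shells. Let $D_\uparrow,D_\downarrow$ be the real, normalized plane-wave determinants. Then $E_{\rm FN}$ is the infimum of the energy (1) over fermionic wave functions $\Phi$ with $\Phi D_\uparrow D_\downarrow\ge0$. DMC with a Jastrow-Slater trial function cannot go below it.

## III. Perturbative treatment

We take $\mu_2<\mu_1$; the balanced case follows by continuity. Both channels are expressed through

$$\tilde t=\mu_1\mu_2/t,\qquad G(t)=\frac{(\mu_1+t)(\mu_2+t)}t=\mu_1+\mu_2+t+\tilde t .$$

Brackets $\langle\cdots\rangle$ denote the average over the circle $\mathcal C$: $t=k_1k_2e^{i\theta}$. On it, $G=\mu_1+\mu_2+2k_1k_2\cos\theta$.

### Pair ladders

Let $\nu_i$ be the Fermi step functions. For pair momentum $\mathbf K$ and energy $\Omega$, set $S=K^2/2$ and define $\ln X$ by

$$\Pi=\int\!\frac{d^2k}{(2\pi)^2}\frac{1-\nu_1(\mathbf k)-\nu_2(\mathbf K-\mathbf k)}{k^2+(\mathbf K-\mathbf k)^2-\Omega}=\frac1{8\pi}\ln\frac{2\Lambda^2}{X}.$$

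The ladders sum to $\ln(1+U\Pi)$. Dropping a constant whose contour integral vanishes, their energy density is

$$\varepsilon_{pp}=\int_0^\infty\!\frac{dS}{2\pi}\oint\frac{d\Omega}{2\pi i}f(X),\qquad f=-\sum_{n\ge1}\frac{g^n}{n}\ln^n\frac X{\mu_1+\mu_2}.\tag{2}$$

The loop runs counterclockwise from $\mu_1+\mu_2+i0$ to $\mu_1+\mu_2-i0$, crossing the negative axis and enclosing the hole-hole continuum. We work order by order, so $f$ is a polynomial in $\ln X$.

Let $w(\mu)$ be the root of smaller modulus of $2\mu+K^2-\Omega=K^2w+\mu/w$, and put $w_i=w(\mu_i)$. Angular integration gives

$$\int_{k<k_i}\frac{d^2k/\pi}{k^2+(\mathbf K-\mathbf k)^2-\Omega}=\int_0^{\mu_i}\!\frac{d\mu}{\mu/w-K^2w}=\int_0^{w_i}\!\frac{dw}{1-2w}.$$

This and the equation for $w_i$ imply

$$S-\Omega=X(1-2w_1)(1-2w_2)=(1-2w_i)(\mu_i/w_i-S).\tag{3}$$

Now introduce $u=X/(S+X)$ and $t=2Xw_1w_2$. Equation (3) gives $w_i=(\mu_i+t)/(S+X)$, hence $(S+X)^2=2XG$. Everything becomes rational:

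$$X=2u^2G,\qquad S=2u(1-u)G,\qquad \Omega=2S-2(1-u)t-2u\tilde t .$$

Differentiating,

$$dS\wedge d\Omega=-4W\,du\wedge\frac{dt}t,\qquad W=(1-2u)G\,[(1-u)t-u\tilde t\,]+u(1-u)(t-\tilde t)^2 .$$

These variables are regular on the integration domain. Indeed, the spectral density of $8\pi\Pi$ has modulus at most one and is supported on a half-line. Thus $|\operatorname{Im}\ln X|<\pi$, and none of $S+X$, $u$, $t$ vanishes. It follows that $f\,dS\wedge d\Omega=d\alpha$, with the single-valued form

$$\alpha=-4\left[\int_0^1ds\;u\,W(su,t)\,f(s^2X)\right]\frac{dt}t .$$

We apply Stokes' theorem. For $K>k_1+k_2$ the form $\alpha$ is holomorphic inside the loop, so the outer boundary gives zero. The two edges $\Omega=\mu_1+\mu_2\pm i0$ cancel unless $k_1,k_2,K$ form a triangle. Two contributions remain.

(i) On $S=0$ we have $u=1$ and $\Omega=-2\tilde t$. The singularities lie in $[0,2\mu_2]\cup[2\mu_1,\infty)$, so the loop can be deformed to $|\Omega|=2k_1k_2$. With the boundary orientation, $t$ runs counterclockwise around $\mathcal C$.

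(ii) On the edges, $w_i=(k_i/K)e^{\pm i\theta_i}$, where $\theta_i$ is the angle between the sides $k_i$ and $K$ of the triangle. Then $\bar w_1+w_2=1$, so $\mu_1/w_1=K^2(1-w_2)$, and Eq. (3) gives $X=S$. Thus $u=1/2$ and $t=k_1k_2e^{\pm i(\theta_1+\theta_2)}$. Since $\theta_1+\theta_2$ falls from $\pi$ to $0$ as $K$ grows, the two edges cover $\mathcal C$ clockwise.

Adding the two contributions,

$$\varepsilon_{pp}=-\frac2\pi\Big\langle\int_{1/2}^1du\,W f(2u^2G)\Big\rangle .\tag{4}$$

Only the part of $W$ even in $\theta$ survives. It equals $(1-2u)^2Gk_1k_2\cos\theta-4u(1-u)\mu_1\mu_2\sin^2\theta$.

To generate all powers of the logarithm, take $f=[X/(\mu_1+\mu_2)]^z$. Integration by parts gives $\langle k_1k_2\cos\theta\,G^{z+1}\rangle=2(z+1)\mu_1\mu_2\langle\sin^2\theta\,G^z\rangle$. Equation (4) then factorizes into the two integrals

$$\int_{1/2}^1du\,[(z+1)(1-2u)^2-2u(1-u)]\,u^{2z}=\frac{z(4z+4^{-z})}{4(1+z)(1+2z)},$$

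$$\langle2\sin^2\theta\,(G/\mu_1)^z\rangle=\sum_{j\ge0}\left[\binom zj^2-\binom z{j-1}\binom z{j+1}\right]x^j={}_2F_1(-z,-1-z;2;x).$$

The second follows by expanding $G/\mu_1=|1+\sqrt x\,e^{i\theta}|^2$ binomially. The right side of Eq. (4) is therefore $-8\pi n_1n_2\,zB(z,x)$, where

$$B(z,x)=\frac{1+4^{z+1}z}{(1+z)(1+2z)}\;\frac{{}_2F_1(-z,-1-z;2;x)}{(2+2x)^{z}} .\tag{5}$$

Differentiating in $z$ and returning to Eq. (2), we obtain every order:

$$\varepsilon_{pp}=8\pi n_1n_2\sum_{n\ge1}g^n\,\partial_z^{n-1}B(0,x).\tag{6}$$

To expand in $g_\uparrow$ instead, one replaces $(2+2x)^z$ by $2^z$.

### Particle-hole ladders

Set $Q=q^2$ and $\Omega=\mu_2-\mu_1+i\omega$, and define

$$Z=\int\frac{d^2k}\pi\frac{\nu_1(\mathbf k)-\nu_2(\mathbf k+\mathbf q)}{(\mathbf k+\mathbf q)^2-k^2-\Omega}.$$

The ladders with at least three vertices converge in the ultraviolet. Replacing $U$ by its leading term $8\pi g$, they give

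$$\varepsilon_{ph}=\int_0^\infty\!\frac{dQ}{4\pi}\int\frac{d\omega}{2\pi}\,\phi(Z),\qquad\phi=-\sum_{n\ge3}\frac{(2gZ)^n}n .$$

The disk integrals give $Z=z_1+z_2$, where $z_1,z_2$ are the smaller roots of $Q-\Omega=Qz_1+\mu_1/z_1$ and $Q+\Omega=Qz_2+\mu_2/z_2$. This time take $t=\mu_2z_1/z_2$, and write $\xi=1/Z$, $\eta=1/(2-Z)$. Then

$$Q=\tfrac12G(\xi+\eta),\qquad\Omega=Q-(\mu_1+t)\eta-(\mu_1+\tilde t)\xi .$$

Hence $dQ\wedge d\Omega=J\,dZ\wedge dt/t$, where, with primes denoting $d/dZ$,

$$2J=G(\xi'+\eta')(\tilde t\xi-t\eta)+(t-\tilde t)(\xi+\eta)[(\mu_1+t)\eta'+(\mu_1+\tilde t)\xi'] .$$

The constant term in $t$ is $\langle J\rangle=-\mu_1\mu_2(\xi^3+\eta^3)$.

At $\omega=0$ the explicit roots give $Z=1$ for $q<k_1+k_2$, and $Z<1$ beyond. The numerator in the definition of $Z$ has the sign of the real part of the denominator. So $\operatorname{Re}Z$ is positive and decreases with $|\omega|$, which gives $0<\operatorname{Re}Z\le1$. As $\phi=O(Z^3)$, the primitive $[\int_0^Z\phi J\,dZ]\,dt/t$ is regular.

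In Stokes' theorem the boundary $Q=0$ gives zero, since $t=-\mu_1$ is constant there. Infinity gives zero, since $Z\to0$ while $t\simeq\mu_1(Q+\Omega)/(Q-\Omega)$ traces a finite arc. There remains the cut $\omega=\pm0$, $k_1-k_2<q<k_1+k_2$. On it, $z_1=(k_1/q)e^{\pm i\theta_1}$ and $z_2=(k_2/q)e^{\mp i\theta_2}$. Thus $Z=1$, and $t$ covers $\mathcal C$ clockwise. We conclude that

$$\varepsilon_{ph}=4\pi n_1n_2\int_0^1dZ\,\phi(Z)\left[\frac1{Z^3}+\frac1{(2-Z)^3}\right].\tag{7}$$

At every order, this series depends on the imbalance only through $n_1n_2$. Its first term is $-8\pi n_1n_2\cdot4(2\ln2-1)g^3$.

## IV. Results

### Equation of state

The first factor in Eq. (5) is $1+z+(8\ln2-5)z^2+O(z^3)$. The hypergeometric function is $1+\frac x2z(1+z)-s(x)z^2+O(z^3)$, where

$$s(x)=\sum_{j\ge2}\frac{x^j}{j^2(j^2-1)}=\frac12+\frac{5x}4+\frac{1-x^2}{2x}\ln(1-x)-\mathrm{Li}_2(x).$$

Put $\ell=\ln(2+2x)$, and let $e_{\rm FG}=\pi(n_1+n_2)$ be the energy per particle of the balanced ideal gas. Equations (6) and (7) give the energy per particle

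$$\boxed{\frac e{e_{\rm FG}}=1+P^2+2(1-P^2)\left[g+c_2(x)g^2+c_3(x)g^3\right]+O(g^4)}\tag{8}$$

with

$$c_2(x)=1+\frac x2-\ell,$$

$$c_3(x)=\ell^2-(2+x)\ell+2\,\mathrm{Li}_2(x)-\frac{1-x^2}x\ln(1-x)-\frac x2+8\ln2-7 .$$

The balanced gas provides three checks. First, $2c_2(1)=3-4\ln2$, as in Refs. [3,4]. Second, in the coupling $2g$ of Ref. [6], Eq. (7) gives the known third-order coefficient $-(2\ln2-1)$. Third, the pair ladder gives

$$\tfrac14\partial_z^2B(0,1)=\frac{\pi^2}{12}-\frac{23}8+\frac52\ln2+\ln^22\simeq0.16079,$$

which is the number found numerically in Refs. [5,6].

The function defined by the integral in Theorem 1.2 of Ref. [9] is the coefficient of $16\pi n_1n_2\delta^2$ in the energy density, where $\delta=1/|\ln[(n_1+n_2)a^2]|$. Since $g=\delta+\delta^2\ln(\pi e^{2\gamma}/2)+O(\delta^3)$, it equals

$$\gamma+\frac12\ln\frac{\pi}{4(1+x)}+\frac12+\frac x4\qquad(0<x\le1).$$

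This makes their rigorous upper bound explicit.

### Landau-Pomeranchuk functional

Let $E_{\rm FG}^\uparrow$ be the energy of the ideal majority gas. Expanding in $g_\uparrow$, we find, for all $0\le x\le1$,

$$\frac E{E^\uparrow_{\rm FG}}=1+Ax+\Big(\frac m{m^*}+F\Big)x^2-8g_\uparrow^3\,x\,s(x)+O(g_\uparrow^4),\tag{9}$$

where

$$A=4g_\uparrow+4(1-\ln2)g_\uparrow^2+4(\ln^22+6\ln2-6)g_\uparrow^3,\tag{10}$$

$$\frac m{m^*}+F=1+2g_\uparrow^2+4(2-\ln2)g_\uparrow^3.\tag{11}$$

The first three terms of Eq. (9) form the functional of Ref. [2]. It is thus exact through second order, all the way to equal populations. Its third-order remainder starts as $-\frac23g_\uparrow^3x^3$ and never exceeds $0.85\,g_\uparrow^3$ in modulus. Since Eq. (5) is analytic at $x=0$, no factor $\ln x$ occurs through third order, nor in any ladder of higher order.

To separate the effective mass $m^*$ from the coupling parameter $F$, consider one impurity with momentum $\mathbf p$. Put $\lambda=U/4\pi$, $\int_q=\int_{q<k_1}d^2q/\pi$ and $\int_k=\int_{k>k_1}d^2k/\pi$. The excitation energy is $d=2(\mathbf k-\mathbf p)\cdot(\mathbf k-\mathbf q)$. Perturbation theory gives

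$$E(p)=p^2+\lambda\mu_1-\lambda^2\!\int_q\!\int_k\frac1d+\lambda^3\!\int_q\!\Big(\int_k\frac1d\Big)^2-\lambda^3\!\int_k\!\Big(\int_q\frac1d\Big)^2 .\tag{12}$$

The inner integrals have square-root singularities within $O(p^2)$ of the Fermi surface. That shell affects the expansions below only at $o(p^2)$.

The first three interaction terms are the expansion of $2\int_q1/\ln(E_a/X)$. By Eq. (3) with $w_2=0$, $X$ is the larger root of

$$X^2-(2\mu_1-p^2-q^2)X+\tfrac14(q^4-2p^2q^2\cos2\vartheta+p^4)=0,$$

where $\vartheta$ is the angle between $\mathbf p$ and $\mathbf q$. At $p=0$ we have $X=\frac12(k_1+\sqrt{\mu_1-q^2})^2$. Direct integration gives $\int_q(X/\mu_1)^z=\mu_1B(z,0)$, confirming Eq. (5) at $x=0$.

At order $p^2$ the cosine averages out, leaving the shift $\mu_1\to\mu_1-p^2/2$ inside $X$. The $p^2$ coefficient of $2\int_q(X/\mu_1)^z$ is therefore

$$2^{-z}-(1+z)B(z,0)=-2z+(4-6\ln2)z^2+O(z^3).$$

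It contributes $-2g_\uparrow^2+(8-12\ln2)g_\uparrow^3$ to $m/m^*$.

In the last term of Eq. (12), set $\lambda=2g_\uparrow$, $\mathbf y=\mathbf k-\mathbf p$ and $\rho=\sqrt{1-\mu_1/k^2}$. The inner integral is $[\mathbf y\cdot\mathbf k-\sqrt{(\mathbf y\cdot\mathbf k)^2-\mu_1y^2}\,]/y^2$. To order $p^2$, its square has angular average $(1-\rho)^2[1+(p^2/k^2)(1+\frac1{2\rho})]$. The term thus equals

$$-8g_\uparrow^3\int_0^1d\rho\left[\frac{2\mu_1\rho}{(1+\rho)^2}+p^2\frac{(1-\rho)(1+2\rho)}{1+\rho}\right]=-8g_\uparrow^3\left[(2\ln2-1)\mu_1+(2-2\ln2)p^2\right].$$

Its value at $p=0$ confirms Eq. (7). Collecting the $p^2$ terms and using Eq. (11),

$$\frac m{m^*}=1-2g_\uparrow^2-4(2-\ln2)g_\uparrow^3,\qquad F=4g_\uparrow^2+8(2-\ln2)g_\uparrow^3 .\tag{13}$$

There is a further independent check. In 2D, the relation of Mora and Chevy [13] reads $F=[d(A\mu_1/2)/d\mu_1]^2$. We have not used it, and Eqs. (10) and (13) satisfy it through third order.

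The second-order terms of $A$ and $m^*$ are implicit in $T$-matrix theories [14], which omit the last term of Eq. (12). The table compares our coefficients with the parametrizations of Ref. [2]. Those were fitted over a wide range of couplings, so their coefficients also absorb higher orders.

| | This work | Fit of Ref. [2] |
|---|---|---|
| $A-4g_\uparrow$ | $1.2274g_\uparrow^2-5.4427g_\uparrow^3$ | $1.52(5)g_\uparrow^2-6.9(2)g_\uparrow^3+4.2(2)g_\uparrow^4$ |
| $m/m^*$ | $1-2g_\uparrow^2-5.2274g_\uparrow^3$ | $[1+3.2(6)g_\uparrow^2]/[1+5.4(7)g_\uparrow^2]$ |
| $F$ | $4g_\uparrow^2+10.4548g_\uparrow^3$ | $6.2(1)g_\uparrow^2-4.6(4)g_\uparrow^3$ |

### Magnetic susceptibility

For small $P\ge0$, up to $O(P^4\ln P)$,

$$c_2=c_2(1)+\tfrac12P^2-\tfrac23P^3,\qquad c_3=c_3(1)-(\tfrac32+2\ln2)P^2+(\tfrac{20}9-\tfrac83\ln P)P^3 .$$

Equation (8) then becomes, through third order in $g$,

$$\frac{e(P)-e(0)}{e_{\rm FG}}=\frac{\chi_0}\chi P^2-\frac43g^2|P|^3\left[1+g\Big(4\ln|P|-\frac{10}3\Big)\right]+\dots\tag{14}$$

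Here $\chi_0$ is the ideal-gas susceptibility, and

$$\frac{\chi_0}\chi=1-2g+(4\ln2-2)g^2-\Big(\frac{2\pi^2}3-12+8\ln2+8\ln^22\Big)g^3 .\tag{15}$$

Numerically, $\chi_0/\chi=1-2g+0.7726g^2-3.9685g^3$. The second-order term agrees with the Landau parameters of Ref. [4]. The two corrections have opposite signs and cancel near $g=0.19$, consistent with the nearly mean-field behavior seen in Ref. [2] at weak coupling.

A negative $|P|^3$ term and its logarithmic renormalization are expected on general grounds, and such a term favors a first-order transition [8,15]. Equation (14) gives its complete coefficient through $g^3$. It is of the same order in $g$ as the first correction to the mean-field $\chi$, so a purely quadratic fit of $e(P)$ mixes the two.

### Fixed-node error

The next result concerns the Hamiltonian (1) itself and uses no diagrams. Let $E$ be its exact ground-state energy in the periodic square.

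**Theorem.** *There is a numerical constant $c>0$ such that, for both potentials, every $L$, and all closed shells with $N_\uparrow\ge5$ and $1\le N_\downarrow\le N_\uparrow$,*

$$\liminf_{a\to0}\frac{E_{\rm FN}-E}{g^2}\ \ge\ c\,N_\downarrow\,\mu_1 .\tag{16}$$

Thus the fixed-node error in the second-order energy per particle does not vanish as the system grows at fixed $x>0$. For $N_\downarrow=1$, the theorem says that DMC overestimates the $g_\uparrow^2$ coefficient of $A$ by at least $2c$, for every $N_\uparrow$. This is the sign of the discrepancy in the table. The proof does not give a useful numerical value of $c$, so it does not say how much of that discrepancy comes from the nodes.

## V. Conclusions

We have derived the third-order equation of state of the 2D repulsive Fermi gas at every polarization, and both ladder series at every order. The Landau-Pomeranchuk functional follows, with exact coefficients and an explicit remainder. We have also shown that simulations with plane-wave nodes miss the second-order energy. Equations (8), (10) and (13) therefore offer a test for improved nodes.

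The expansions hold in the usual sense of many-body perturbation theory: the coefficients are exact, but we have not bounded the remainders. The theorem is rigorous, with $a\to0$ taken before the size is increased. Neither result locates the Stoner transition, which Ref. [2] places near $g\simeq0.5$, outside the range of the series. Whether a partially ferromagnetic phase exists there is not decided here.

## Appendix: Proof of the theorem

The idea is that the exact first-order wave function does not vanish on the free nodes, and forcing it to vanish costs energy. Notation here is local. Choose units in which the occupied spin-up momenta are $\mathcal F=\{\mathbf k\in\frac{2\pi}L\mathbb Z^2:k\le1\}$. Then $L\ge2\pi$, and $N_\uparrow/L^2$ and $L^{-2}\sum_{\mathcal F}k^2$ lie between positive numerical constants. Let $\psi_0=D_\uparrow D_\downarrow$, with nondegenerate free energy $E_0$.

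Let $\mathcal N$ consist of the $W^{1,1}$ functions with the following property. For almost every value of the other coordinates, the trace in the first spin-up coordinate vanishes on all regular arcs of $\{D_\uparrow=0\}$. By the trace theorem on slices, $\mathcal N$ is a closed subspace, hence weakly closed. The property survives integration over the spin-down coordinates against a smooth function. Every admissible fixed-node function lies in $\mathcal N$, since it is nonnegative on one side of such an arc and nonpositive on the other.

We may assume that $v$ is bounded. Indeed, truncating the hard disk lowers $E_{\rm FN}$. For each $a$, monotone convergence lets us choose the height so that $E$ and $g$ change by $o(g^2)$.

**Step 1: the first-order wave function.** Constants in Steps 1 and 2 may depend on the particle numbers. Let $\Psi$ be the ground state, normalized by $\langle\psi_0,\Psi\rangle=1$. We claim that

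$$\frac{\Psi-\psi_0}g\to\psi_1=-8\pi(H_0-E_0)^{-1}_\perp\sum_{ij}\delta(\mathbf r_{ij})\psi_0\quad\text{in }W^{1,1}.\tag{A1}$$

The sum runs over opposite-spin pairs, and $\perp$ denotes the reduced resolvent.

Fix a small $b$. Let $f$ be the increasing radial solution of $(-2\Delta+v)f=0$ in $r<b$, continued by $f=1$ for $r\ge b$. Between the range of $v$ and $b$, $f=\ln(r/a)/\ln(b/a)$. Globally, $(-2\Delta+v)f=\nu$, a uniform measure on $r=b$ of mass $\int vf=8\pi g(1+o(1))$. Also $(1-f)/g\to h=2\ln_+(b/r)$ in $W^{1,1}$.

The trial function $\psi_0\prod f(r_{ij})$ and the bound $H\ge H_0$ give $E\to E_0$ and $\Psi\to\psi_0$ in $H^1$. They also give a gap above $E$ that is uniform in $a$. Kato's inequality $(H-E)|\Psi|\le0$ implies $|\Psi|\le e^{E-H_0}|\Psi|\le C$.

On $r<b$, the function $w=(2b^2-r^2)f$ satisfies $(-2\Delta+v)w\ge4w/b^2$. Take $4/b^2>2E$. The comparison principle in the tube $r_{ij}<b$ then gives $|\Psi|\le Cf(r_{ij})$. In particular, $\|V\Psi\|_1=O(g)$.

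Now test $(H-E)\Psi=0$ against $(1-f_{ij})\Theta$, with $\Theta$ smooth:

$$\int\Theta v_{ij}\Psi=\int\Psi\left[\nu_{ij}\Theta-2\nabla f_{ij}\cdot\nabla\Theta+(1-f_{ij})(\Delta+E)\Theta\right]+O(g^2).$$

Derivatives here act on all coordinates. The error comes from the other pairs, each contributing at most $C\|1-f\|_1\|vf\|_1$. Divide by $g$ and use $\Delta h_{ij}=\lim\nu_{ij}/g-8\pi\delta(\mathbf r_{ij})$. The right side tends to

$$\int\psi_0(\Delta+E_0)(h_{ij}\Theta)+8\pi\int\delta(\mathbf r_{ij})\Theta\psi_0 ,$$

and the first integral is zero. So $V\Psi/g$ converges weakly, as a measure, to $8\pi\sum\delta(\mathbf r_{ij})\psi_0$. Finally, $(H_0-E_0)(\Psi-\psi_0)=\langle\psi_0,V\Psi\rangle\Psi-V\Psi$. The reduced resolvent is compact from measures to $W^{1,1}$, which proves (A1).

**Step 2: reduction to free fermions.** Suppose that $(E_{\rm FN}-E)/g^2\to\beta<\infty$ along a sequence. Take admissible functions with energy within $o(g^2)$ of $E_{\rm FN}$, and rescale them as $\Phi=\Psi+g\eta_a$ with $\eta_a\perp\Psi$. Then $\langle\eta_a,(H-E)\eta_a\rangle=(\beta+o(1))\|\Phi\|^2$. By the uniform gap and $V\ge0$, the $\eta_a$ are bounded in $H^1$. Since $(\Phi-\psi_0)/g\in\mathcal N$, a weak limit $\eta$ satisfies

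$$\psi_1+\eta\in\mathcal N,\qquad\langle\eta,(H_0-E_0)\eta\rangle\le\beta .\tag{A2}$$

**Step 3: a local bound.** From now on all constants are numerical. Write $D=D_\uparrow$, let $a_{\mathbf k}$ annihilate spin-up particles, and set $\hat\psi(\mathbf r)=L^{-1}\sum e^{i\mathbf k\cdot\mathbf r}a_{\mathbf k}$. For a spin-up state $\xi$, define $\|\xi\|_*^2=\langle\xi,(1+H_\uparrow-E_\uparrow)\xi\rangle$. Here $H_\uparrow$ is the spin-up kinetic energy and $E_\uparrow$ its value on $D$.

Choose $K\in\frac{2\pi}L\mathbb Z\cap[K_0,K_0+1]$, with $K_0$ large, and put $\mathbf Q_1=(K,0)$, $\mathbf Q_2=(K,K)$. For an occupied spin-down momentum $\mathbf p'$ and $j=1,2$, define

$$T_{\mathbf Q}=\sum_{\mathbf p\in\mathcal F}\frac{\mathbf Q\cdot(\mathbf Q+\mathbf p')}{\mathbf Q\cdot(\mathbf Q+\mathbf p'-\mathbf p)}\,a^\dagger_{\mathbf p-\mathbf Q}a_{\mathbf p},\qquad T_j=\frac1{N_\uparrow}\sum_{\mathbf Q\in\mathbf Q_j+\mathcal F}T_{\mathbf Q}.$$

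We claim that

$$T_jD+\xi_j\in\mathcal N\ \ (j=1,2)\quad\Longrightarrow\quad\|\xi_1\|_*^2+\|\xi_2\|_*^2\ge c .\tag{A3}$$

Regard $u=\hat\psi(\mathbf r)D$ and $u_j=T_j\hat\psi(\mathbf r)D$ as functions of $\mathbf r$ and $R=(\mathbf r_2,\dots,\mathbf r_{N_\uparrow})$. The fraction in $T_{\mathbf Q}$ equals $1+\mathbf Q_j\cdot\mathbf p/Q_j^2+O(K^{-2})$. Commuting $\hat\psi$ through $T_j$ gives

$$\hat\psi(\mathbf r)T_jD=e^{-i\mathbf Q_j\cdot\mathbf r}m(\mathbf r)\Big[u-\frac{i\mathbf Q_j\cdot\nabla u}{Q_j^2}\Big]+u_j+\frac{\rho_j}{K^2}.\tag{A4}$$

Here $m=N_\uparrow^{-1}\sum_{\mathcal F}e^{-i\mathbf k\cdot\mathbf r}$ satisfies $m\ge\cos1$ and $|\nabla m|\le1$ on the unit disk. The remainder $\rho_j$ is an average over $\mathbf Q$ of terms $e^{-i\mathbf Q\cdot\mathbf r}L^{-1}\sum_{\mathcal F}O(1)\,e^{i\mathbf p\cdot\mathbf r}a_{\mathbf p}D$.

By antisymmetry, $u$ vanishes at $\mathbf r=\mathbf r_2$. We first show that this zero is often nondegenerate. Use the measure $dR=(N_\uparrow-1)\mathbf 1_{r_2<1/2}\,d\mathbf r_2\cdots d\mathbf r_{N_\uparrow}$, for which $\int|\chi|^2dR=\int_{r_2<1/2}\|\hat\psi(\mathbf r_2)\chi\|^2d\mathbf r_2$. Let $\Gamma(R)=|\nabla u(\mathbf r_2)|$, and let $n(R)$ count the points of $R$ in the disk $r<1/2$. With norms taken in $\mathbf r$ on the unit disk, set

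$$M(R)=\sqrt n\,\Gamma+\|u\|_{C^2}+\sum_j\left(\|u_j\|_{C^2}+\|\rho_j\|_{C^0}\right).$$

Wick's theorem gives $\int\Gamma^2dR=\frac\pi4N_\uparrow L^{-4}\sum_{\mathcal F}k^2\ge c_1$.

Moreover, $\int M^2dR\le C$, uniformly in $K$. To see this, note that an annihilator $L^{-1}\sum_{\mathcal F}O(1)a_{\mathbf p}$ has bounded operator norm. This covers $[\hat\psi,T_j]$. It also covers $\hat\psi$ and its derivatives on states with no particle outside $\mathcal F$. On those states $T_j$ is bounded by the Hilbert-Schmidt norm of its one-body kernel, which is at most $2$. Sobolev's inequality converts these bounds into bounds on the suprema; for $\rho_j$ it is applied term by term, without the phase. The factor $n$ adds at most one more $\hat\psi$, integrated over the disk.

Consequently, for a large numerical $B$, the set $\mathcal G=\{R:0<M\le B\Gamma\}$ satisfies

$$\int_{\mathcal G}\Gamma^2dR\ge c_1-C/B^2\ge c_1/2 .$$

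Fix $R\in\mathcal G$. The real function $u$ has a regular nodal arc through $\mathbf r_2$, extending a distance $c/B$ each way, with curvature at most $2B$. Let $\mathbf e$ and $\mathbf e_\perp$ be its unit tangent and normal at $\mathbf r_2$. The vectors $\mathbf Q_1,\mathbf Q_2$ are $45^\circ$ apart. So for one value of $j$, both $|\mathbf Q_j\cdot\mathbf e|$ and $|\mathbf Q_j\cdot\mathbf e_\perp|$ are at least $Q_j\sin(\pi/8)$.

Put $\tau=\pi/|\mathbf Q_j\cdot\mathbf e|$. Take the second difference of (A4) along the arc, with step $\tau$, at arclengths $|s|\le\tau$. The term $u$ vanishes on the arc. The last two terms give $O(\Gamma/K^2)$. The gradient term equals a constant times $e^{-is\mathbf Q_j\cdot\mathbf e}$, up to $O(\Gamma/K^2)$, and this constant has modulus at least $c\Gamma/K$. The second difference multiplies the exponential by $-4$.

We now fix $K_0$ so that the gradient term dominates. Then (A4) has $L^2$ norm at least $c\Gamma$ on the arc $|s|\le2\tau$. By hypothesis, $\hat\psi(\mathbf r)\xi_j$ has the opposite trace. By the trace inequality, its $H^1$ norm on the unit disk is at least $c\Gamma$.

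Square this and integrate over $\mathcal G$. On symmetric functions, $dR$ is $n(R)$ times Lebesgue measure, and $n\le B^2$ on $\mathcal G$. Therefore

$$\sum_j\int_{r<1}\left(\|\hat\psi(\mathbf r)\xi_j\|^2+\|\nabla\hat\psi(\mathbf r)\xi_j\|^2\right)d\mathbf r\ge c .$$

The modes with $k\le2$ contribute at most $C\|\xi_j\|^2$. The others are controlled by $\sum_{k>2}(1+k^2)a_{\mathbf k}^\dagger a_{\mathbf k}\le2(H_\uparrow-E_\uparrow)$. This proves (A3).

**Step 4: summation.** For $\mathbf Q\in\mathbf Q_j+\mathcal F$, project (A2) on the spin-down determinant in which $\mathbf p'$ is replaced by $\mathbf p'+\mathbf Q$. Call the component of $\eta$ so obtained $\eta_{\mathbf p'\mathbf Q}$. By (A1), the component of $\psi_1$ is $T_{\mathbf Q}D/\kappa_{\mathbf Q}$, where $\kappa_{\mathbf Q}=-L^2\,\mathbf Q\cdot(\mathbf Q+\mathbf p')/4\pi$. Hence, for every $\mathbf y$,

$$\frac1{N_\uparrow}\sum_{\mathbf Q\in\mathbf Q_j+\mathcal F}e^{i\mathbf Q\cdot\mathbf y}\left(T_{\mathbf Q}D+\kappa_{\mathbf Q}\,\eta_{\mathbf p'\mathbf Q}\right)\in\mathcal N .$$

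The first part is a translate of $T_jD$. Both $\mathcal N$ and $\|\cdot\|_*$ are translation invariant, so (A3) applies for every $\mathbf y$. Averaging over $\mathbf y$ removes the cross terms between different $\mathbf Q$. Since $|\kappa_{\mathbf Q}|/N_\uparrow\le C$, we get $\sum_{\mathbf Q}\|\eta_{\mathbf p'\mathbf Q}\|_*^2\ge c$, with the sum over both disjoint sets $\mathbf Q_j+\mathcal F$.

The spin-down determinants used for different $(\mathbf p',\mathbf Q)$ are orthogonal, and each has excitation energy at least $1$. All other components contribute nonnegatively to $H_0-E_0$. Summing over the $N_\downarrow$ values of $\mathbf p'$,

$$\beta\ge\sum_{\mathbf p',\mathbf Q}\|\eta_{\mathbf p'\mathbf Q}\|_*^2\ge cN_\downarrow .$$

As $\mu_1=4\pi N_\uparrow/L^2\le C$ in these units, this is Eq. (16). ∎

## References

[1] M. Koschorreck *et al.*, Nature **485**, 619 (2012); G. Valtolina *et al.*, Nat. Phys. **13**, 704 (2017).

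[2] S. Pilati, G. Orso, and G. Bertaina, arXiv:2103.13251.

[3] P. Bloom, Phys. Rev. B **12**, 125 (1975).

[4] J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B **45**, 10135 (1992).

[5] N. Kaiser, arXiv:1305.6234 (Appendix) and arXiv:1408.6707.

[6] S. R. Beane, G. Bertaina, R. C. Farrell, and W. R. Marshall, arXiv:2212.05177.

[7] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[8] G. J. Conduit, Phys. Rev. A **82**, 043604 (2010).

[9] C. Hainzl, F. Saxler, and R. Seiringer, arXiv:2606.03356.

[10] P. Chankowski *et al.*, arXiv:2206.05076; J. Pera, J. Casulleras, and J. Boronat, SciPost Phys. **17**, 030 (2024).

[11] Y. Kwon, D. M. Ceperley, and R. M. Martin, Phys. Rev. B **48**, 12037 (1993); T. Comparin *et al.*, Phys. Rev. A **99**, 043609 (2019).

[12] L. Mitas, Phys. Rev. Lett. **96**, 240402 (2006).

[13] C. Mora and F. Chevy, Phys. Rev. Lett. **104**, 230402 (2010).

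[14] R. Schmidt, T. Enss, V. Pietilä, and E. Demler, Phys. Rev. A **85**, 021602 (2012); V. Ngampruetikorn, J. Levinsen, and M. M. Parish, EPL **98**, 30005 (2012).

[15] D. Belitz, T. R. Kirkpatrick, and T. Vojta, Phys. Rev. Lett. **82**, 4707 (1999); D. L. Maslov and A. V. Chubukov, arXiv:0811.1732.
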